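# Almost all finite solutions of the Yang–Baxter equation are multipermutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that almost all finite non-degenerate set-theoretic solutions of the Yang–Baxter equation are multipermutation, and we give an asymptotic formula for the number of isomorphism classes of size $n$. We do the same for involutive solutions, square-free involutive solutions and biquandles. This solves two problems of Vendramin. A typical solution has multipermutation level 2, but a typical involutive solution has level exactly 3. We also find the exact exponential rate at which non-multipermutation solutions become rare.

## 1. Introduction

A *solution* is a finite set $X$ with a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ such that $r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}$ and all $\sigma_x,\tau_x$ are permutations. It is *involutive* if $r^2=1$, *square-free* if $r(x,x)=(x,x)$ for all $x$, and a *biquandle* if for each $x$ there is a $y$ with $r(x,y)=(x,y)$.

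Write $x\approx y$ if $\sigma_x=\sigma_y$ and $\tau_x=\tau_y$. The quotient $\operatorname{Ret}X=X/{\approx}$ is again a solution [6, 11]. We call $X$ *multipermutation* if some $\operatorname{Ret}^mX$ is a single point. The least such $m$ is its *level*.

Vendramin's survey [16] poses the following two problems.

1. Estimate the number of isomorphism classes of (involutive) solutions of size $n$ as $n\to\infty$.
2. Prove that almost all solutions are multipermutation.

The second is the stated motivation for the theory of central nilpotency of skew braces developed by Ballester-Bolinches, Esteban-Romero, Ferrara, Pérez-Calabuig and Trombetti [4]; see also [7].

### Previous results

The evidence has been computational. Akgün, Mereb and Vendramin [1] enumerated all solutions up to size 8 and involutive solutions up to size 10. Of the 4,895,272 involutive solutions of size 10, exactly 4,606,440 are multipermutation.

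Jedlička, Pilitowska and Zamojska-Dzienio [12] showed that there are $2^{(1/4+o(1))n^2}$ involutive solutions of level at most 2. A construction of Jedlička and Pilitowska [9] yields $2^{(1/2-o(1))n^2}$ general solutions. To our knowledge, no upper bound of the form $2^{O(n^2)}$ was known for all solutions, or for all involutive solutions.

More is known for racks, which are the solutions with every $\tau_x=1$. Blackburn [5] and Ashford and Riordan [2] showed that there are $2^{(1/4+o(1))n^2}$ racks. Saki and Faghihi [14] recently proved that almost all racks have only orbits of size at most two. Racks form a vanishing proportion of all solutions, and only trivial racks are involutive.

### New results

We first describe the typical solutions. Let $n=2p+k$, let $P_i=\{i\}\times\mathbb F_2$, let $|B|=k$, and put $X=P_1\sqcup\dots\sqcup P_p\sqcup B$. Write $\bar x=i$ for $x\in P_i$, and $\bar x=x$ for $x\in B$.

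Let $\alpha,\beta$ be matrices over $\mathbb F_2$ with rows indexed by $[p]\sqcup B$ and columns indexed by $[p]=\{1,\dots,p\}$. Let $\pi$ be a permutation of $B$ with $\pi^2=1$. Assume that $\pi=1$ or $\alpha=\beta$. Define
$$\sigma_x(i,\varepsilon)=(i,\varepsilon+\alpha_{\bar x i}),\qquad \tau_x(i,\varepsilon)=(i,\varepsilon+\beta_{\bar x i}),$$
and, for $b\in B$,
$$\sigma_x(b)=\tau_x(b)=\begin{cases}\pi b&\text{if }x\in\{b,\pi b\},\\ b&\text{otherwise.}\end{cases}$$
This is a solution, by Lemma 2.2 below.

The table lists our four classes. A member of a class is *standard* if it is isomorphic to a solution given by the data listed for that class. Here $I(k)$ is the number of $\pi\in S_k$ with $\pi^2=1$.

| Class | Standard data | $d$ | $c$ | $\iota(k)$ |
|---|---|---|---|---|
| all solutions | $\pi=1$ | 2 | 0 | 1 |
| biquandles | $\pi=1,\ \alpha_{ii}=\beta_{ii}$ | 2 | 1 | 1 |
| involutive | $\alpha=\beta$ | 1 | 0 | $I(k)$ |
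| square-free involutive | $\pi=1,\ \alpha=\beta,\ \alpha_{ii}=0$ | 1 | 1 | 1 |

Proportions always refer to isomorphism classes of size $n$, with $n\to\infty$.

**Theorem A.** *In each of the four classes, all but an exponentially small proportion of the solutions are multipermutation of level at most 3. Almost all involutive solutions have level exactly 3. In each of the other three classes, almost all solutions have level exactly 2.*

**Theorem B.** *In each of the four classes, the number of isomorphism classes of size $n$ is asymptotic to*
$$M(n)=\sum_{2p+k=n}w_k,\qquad w_k=\frac{\iota(k)\,2^{dp(n-p)-cp}}{p!\,k!}.$$
*Both the relative error and the proportion of non-standard solutions are at most $(3/4)^{dn/2-o(n)}$.*

**Theorem C.** *The proportion of solutions that are not multipermutation is $(3/16)^{n/2+o(n)}$. Among involutive solutions it is $2^{-n/2+o(n)}$.*

Logarithms are to base 2. Since $p(n-p)=(n^2-k^2)/4$ and $\lfloor n/2\rfloor!/p!\le n^{k/2}$, we have
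$$M(n)=2^{dn^2/4-cn/2+O(\log^2n)}\big/\lfloor n/2\rfloor!. \tag{1}$$

By Theorem A, Gateva-Ivanova's retractability conjecture [8], although false [15], holds for almost all square-free involutive solutions. By [3], it also follows that almost every involutive solution has a left-orderable structure group.

### Method

Section 3 gives an upper bound with the correct leading term. The idea of recording a few permutations and propagating them along a graph comes from [2]. In a rack the maps $\sigma_x$ are automorphisms. This fails for general solutions, and we replace it by a sampling and centralizer argument.

Section 4 uses the satisfiability coding lemma of Paturi, Pudlák and Zane [13] to turn approximate structure into exact structure on all but $o(n)$ points. Sections 5–7 deal with the remaining points. A comparison of this general kind, for racks, appears in [14].

## 2. Preliminaries

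Call $(x,y,u,v)$ a *square* if $r(x,y)=(u,v)$. Its four entries are its *sides*. The sides $x,v$ are *opposite*, as are $y,u$. Any other two sides are *adjacent*. Bijectivity of $r$, $\sigma_x$ and $\tau_y$ gives a fact that we use constantly:

> For any values prescribed in two adjacent positions, there is exactly one square with those values.

The *orbits* of $X$ are those of the group generated by all $\sigma_x,\tau_x$. Thus they are the classes of the equivalence relation generated by being opposite sides of a square. A set $S$ is *even* if every square has an even number of sides in $S$, counted with multiplicity.

The braid relation is equivalent to the following identities, for all squares $(x,y,u,v)$ and all $z$:
$$\sigma_x\sigma_y=\sigma_u\sigma_v,\tag{Y1}$$
$$\tau_y\tau_x=\tau_v\tau_u,\tag{Y2}$$
$$\tau_{\sigma_{\tau_y(x)}(z)}\,\sigma_x(y)=\sigma_{\tau_{\sigma_y(z)}(x)}\,\tau_z(y).\tag{Y3}$$
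Exchanging the families $\sigma$ and $\tau$ gives another solution. The phrase "by symmetry" refers to this exchange.

The first lemma is known; see [6, 10].

**Lemma 2.1.** *The map $U(x)=\sigma_x^{-1}(x)$ is a bijection. In an involutive solution, $\sigma_x=\sigma_y$ implies $\tau_x=\tau_y$.*

*Proof.* For a square $(t,x,u,v)$, evaluating (Y1) at $U(x)$ gives $U(u)=\sigma_vU(x)$. Taking the square with $v=x$ gives $U(u)=x$, so $U$ is onto. In the involutive case $x=\tau_v(u)$, so $U=\sigma_vU\tau_v$. ∎

A *frame* $(B,H)$ is a solution $B$, possibly empty, with an abelian group $H$ of automorphisms. Let $V$ be the space of $H$-invariant functions $B\to\mathbb F_2$ that sum to zero over the sides of every square of $B$.

**Lemma 2.2.** *Let $(B,H)$ be a frame and let $\alpha,\beta$ be $p\times p$ matrices over $\mathbb F_2$. For $i\in[p]$ choose $h_i\in H$ and $\chi_i,\chi_i'\in V$, with $\chi_i+\chi_i'$ constant on the orbits of $B$. The following rules extend $B$ to a solution on $P_1\sqcup\dots\sqcup P_p\sqcup B$.*

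- *For $a\in P_i$, the maps $\sigma_a,\tau_a$ add $\alpha_{ij},\beta_{ij}$ on $P_j$, and act on $B$ as $h_i,h_i^{-1}$.*
- *For $b\in B$, the maps $\sigma_b,\tau_b$ add $\chi_j(b),\chi_j'(b)$ on $P_j$.*

*This solution is involutive if $B$ is involutive, $\alpha=\beta$, and $\chi_i=\chi_i'$ for all $i$.*

*Proof.* Bijectivity of $r$ and the last assertion follow by inspecting $r$ on $P_i\times P_j$, $P_i\times B$, $B\times P_i$ and $B\times B$.

Put $A=\bigcup P_i$. For $a\in A$, both $g=\sigma_a$ and $g=\tau_a$ satisfy $g\sigma_xg^{-1}=\sigma_{gx}$ and $g\tau_xg^{-1}=\tau_{gx}$ for all $x$. This gives (Y1) and (Y2) when $x$ or $y$ is in $A$, and (Y3) when $x$ or $z$ is in $A$. For $x,y\in B$, (Y1) and (Y2) hold because $\chi_j,\chi_j'\in V$.

It remains to check (Y3) for $y\in P_i$ and $x,z\in B$. Let $h,h'$ be the restrictions of $\sigma_y,\tau_y$ to $B$, and write $r(h'x,z)=(u,v)$. Since $\tau_{hh'z}=\tau_z$, we have $h'\tau_{hz}(x)=v$. So (Y3) reads
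$$\chi_i'(u)+\chi_i(h'x)=\chi_i(v)+\chi_i'(z).$$
As $\chi_i\in V$, this is equivalent to
$$(\chi_i+\chi_i')(u)=(\chi_i+\chi_i')(z),\tag{2}$$
which holds by assumption. ∎

The standard solutions are the case where $H=1$ and $\sigma_b|_B=\tau_b|_B$ is the transposition $(b\ \pi b)$, or the identity if $\pi b=b$. These commuting maps define an involutive solution on $B$, and $V=\mathbb F_2^B$.

A *twisted pair* is an orbit $\{b,b'\}$ that is swapped by $\sigma_x$ and $\tau_x$ when $x\in\{b,b'\}$, and is fixed pointwise by both otherwise.

**Lemma 2.3.** *If every orbit is a twisted pair or lies in one $\approx$-class, then the solution has level at most 3.*

*Proof.* The nontrivial orbits of $\operatorname{Ret}X$ are images of twisted pairs. The two points of a twisted pair act alike on every twisted pair, so they are identified in $\operatorname{Ret}^2X$. Hence all points of $\operatorname{Ret}^2X$ are fixed, and $\operatorname{Ret}^3X$ is a point. ∎

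## 3. Counting tables

From now on $n$ is large, $\ell=\log n$ and $L=\lceil\ell^{10}\rceil$. A *table* is the family $(\sigma_x)$ of some solution on $X=[n]$. By symmetry, $(\tau_x)$ is a table too.

A *trap* of a table is a set of at most $L$ points that is preserved by $\sigma_t$ for all but at most $n/L^4$ values of $t$. Let $R$ be the set of points in no trap. Partition $X\setminus R$ into *blocks*, two points being in the same block if they lie in exactly the same traps.

Every trap is a union of blocks. Every block is a Boolean combination of at most $L$ traps: take one trap containing it, and one more to exclude each unwanted point. Therefore
$$\text{each block is preserved by }\sigma_t\text{ for all but at most }n/L^3\text{ values of }t.\tag{3}$$
A *couple* is a two-point block that is swapped by $\sigma_t$ for at least $n/L^2$ values of $t$.

**Proposition 3.1.** *Uniformly in $e$, the number of tables with exactly $e$ points outside couples is at most*
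$$2^{\,n^2/4-e^2/180+O(n^2/\ell^9)}.$$

Given a solution and a set $T\subseteq X$, call $t$ *usable at $y$* if both $t$ and $\tau_y(t)$ lie in $T$.

**Lemma 3.2.** *Fix a solution on $[n]$ and a family $\mathcal F$ of at most $2^{L^5}$ subsets. There is a set $T$ with $|T|\le 2n/L$ such that, for every $y$, each $F\in\mathcal F$ with $|F|\ge n/L^5$ contains an element usable at $y$.*

*Proof.* Put each point in $T$ independently with probability $1/L$. Each set $\{t,\tau_y(t)\}$ with $t\in F$ meets at most two others, so at least $|F|/3$ of them are pairwise disjoint. The failure probability for given $F$ and $y$ is thus at most $\exp(-n/(3L^7))$. Apply the union bound, and Markov's inequality for $|T|$. ∎

*Proof of Proposition 3.1.* We attach a short record to each solution and then count the tables that share a record.

**Step 1: groups on small sets.** For a block $D$, let $Q_D=\operatorname{Sym}(D)$, except that $Q_D=1$ if $D$ has two points and is not a couple. Group the blocks into at most $n/L+1$ *chunks*, each with at most $2L$ points.

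For a chunk $\Delta$, let $Q_\Delta=\prod_{D\subseteq\Delta}Q_D$. Then $\log|Q_\Delta|\le L^2$. Hence every subgroup is generated by $L^2$ elements, and there are at most $2^{L^4}$ subgroups. The notation $\sigma_t|_\Delta\in Q_\Delta$ includes the requirement that $\sigma_t$ preserve $\Delta$. By (3) and the definition of a couple, it holds for all but at most $4n/L$ values of $t$.

Call a subgroup $J\le Q_\Delta$ *heavy* if $\sigma_t|_\Delta\in Q_\Delta\setminus J$ for at most $n/L^4$ values of $t$. Let $J_\Delta$ be the intersection of all heavy subgroups. Subgroup chains have length at most $L^2$, so $J_\Delta$ is an intersection of at most $L^2$ heavy subgroups. Thus
$$\sigma_t|_\Delta\in J_\Delta\quad\text{for all but at most }5n/L\text{ values of }t.\tag{4}$$

**Step 2: propagation.** Choose $T$ by Lemma 3.2 for the family consisting of the sets

- $\{t:\sigma_t(w)\notin S\}$, where $w\in X$ and $|S|\le L$;
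- $\{t:\sigma_t|_\Delta\in Q_\Delta\setminus W\}$, where $\Delta$ is a chunk and $W$ is a nonempty union of at most $L$ left cosets of a subgroup of $Q_\Delta$.

There are at most $n(n+1)^L+n2^{L^4+L^3}\le 2^{L^5}$ such sets.

Define graphs $\Gamma$ on $X$ and $\Gamma_2$ on $X^2$. Whenever $t$ is usable at $y$, insert edges labelled $t$ from $y$ to $\sigma_ty$, and from each $(y,w)$ to $(\sigma_ty,\sigma_tw)$. With $v=\tau_y(t)\in T$, (Y1) gives
$$\sigma_{\sigma_ty}=\sigma_t\sigma_y\sigma_v^{-1},\qquad \sigma_{\sigma_ty}^{-1}(\sigma_tw)=\sigma_v\bigl(\sigma_y^{-1}w\bigr).\tag{5}$$

Components are taken without regard to direction. Call a component *small* if it has at most $L$ vertices, and *large* otherwise.

Let $S$ be the second projection of a small component of $\Gamma_2$, and let $(y,w)$ be a vertex of that component. No element of $\{t:\sigma_t(w)\notin S\}$ is usable at $y$, so this set has fewer than $n/L^5$ elements. Summing over $w\in S$ shows that $S$ is a trap. Hence every $(y,w)$ with $w\in R$ lies in a large component.

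The same argument shows that small components of $\Gamma$ are traps. So there are at most $m$ of them, where $m$ is the number of blocks.

**Step 3: the record.** Record the following.

1. The blocks, couples, chunks and groups $J_\Delta$.
2. The set $T$, the permutations $\sigma_t$ for $t\in T$, and all $\tau_y(t)$ for $t\in T$. These determine both graphs.
3. The permutation $\sigma_y$ at the least vertex of each large component of $\Gamma$, and the value $\sigma_y^{-1}(w)$ at the least vertex of each large component of $\Gamma_2$.
4. All $(y,\Delta)$ for which $\sigma_y|_\Delta\in J_\Delta$ fails, together with the values of $\sigma_y^{-1}$ on $\Delta$.

By (4), this takes $O(n^2\ell/L)=O(n^2/\ell^9)$ bits. By (5), the record determines every $\sigma_y^{-1}$ on $R$. It determines the whole table once $\sigma_y$ is given for one $y$ in each small component of $\Gamma$.

**Step 4: a centralizer bound.** Fix such a $y$, and a chunk $\Delta$ with $(y,\Delta)$ not listed in item 4. We claim that, given the record, there are at most $L|Z|$ possibilities for $\sigma_y|_\Delta$, for some abelian subgroup $Z\le Q_\Delta$.

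Fix one solution with this record. Keep only the edges of $\Gamma$ whose labels satisfy $\sigma_t|_\Delta\in Q_\Delta$. The *weight* of a walk is the product of the elements $\sigma_t|_\Delta$ along it, with later steps on the left and inverses for backward steps.

The weights of closed walks at $y$ form a subgroup $K$. The weights of walks from $y$ to a reachable vertex $z$ form a coset $q_zK$. Let $W$ be the union of these at most $L$ cosets.

For reachable $z$, the set $\{t:\sigma_t|_\Delta\in Q_\Delta\setminus Wq_z^{-1}\}$ contains no element usable at $z$. It belongs to our family, because $Wq_z^{-1}$ is a union of left cosets of $q_zKq_z^{-1}$. So it has fewer than $n/L^5$ elements. Summing over $z$ shows that the subgroup $\{q\in Q_\Delta:qW=W\}$ is heavy. Since $1\in W$, it follows that $J_\Delta\subseteq W$.

Now let $\sigma'$ be the table of any solution with the same record, and put $g_z=\sigma_z'\sigma_z^{-1}$. By (5), $g_{\sigma_tz}=\sigma_tg_z\sigma_t^{-1}$ along each edge. Hence $g_y|_\Delta$ centralizes $K$. It also lies in $J_\Delta\subseteq W$. Each left coset of $K$ contains at most $|Z(K)|$ elements centralizing $K$. This proves the claim, with $Z=Z(K)$.

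**Step 5: counting.** The order of an abelian permutation group is at most the product of its orbit lengths, and $s\le 3^{s/3}$ for positive integers $s$. Thus $|Z|\le\prod_{D\subseteq\Delta}a_D$, where $a_D=|Q_D|$ if $|D|\le2$ and $a_D=3^{|D|/3}$ otherwise. For singletons and couples, $\log a_D=|D|-1$. For all other blocks, $\log a_D\le 7|D|/8-1$.

Let $f$ be the number of singleton blocks. Put $b=e-f$ and $N=n-b/8$. Then $\sum_D\log a_D\le N-m$. So each record belongs to at most $2^{m(N-m)+O(n^2/\ell^9)}$ tables. Finally,
$$m(N-m)\le\frac{n^2}{4}-\frac{b^2}{20}-\Bigl(m-\frac N2\Bigr)^2,\qquad m\ge f+\frac{n-e}{2}\ge\frac N2+\frac{f-b}{2}.$$
If $b\ge e/3$, the first subtracted term is at least $e^2/180$. Otherwise $f-b\ge e/3$, and the second is at least $e^2/36$. ∎

## 4. Most points lie in twin orbits

A *twin orbit* is a two-point orbit $\{a,a'\}$ with $a\approx a'$.

From now on, $d=1$ means that all solutions considered are involutive. A solution is determined by $d$ tables: by $\sigma$ and $\tau$ if $d=2$, and by $\sigma$ alone if $d=1$, since then
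$$r(x,y)=\bigl(u,\sigma_u^{-1}(x)\bigr),\qquad u=\sigma_x(y).\tag{6}$$
Call a set of solutions *negligible* if it has at most $2^{dn^2/4-\Omega(n^2/\ell^8)}$ members.

**Proposition 4.1.** *Outside a negligible set, every solution on $[n]$ has only $O(n/\ell^2)$ points outside twin orbits.*

By Proposition 3.1, after discarding a negligible set we may assume that each of the $d$ tables has at most $n/\ell^4$ points outside couples.

A *cell* of such a table is an ordered pair $(P,P')$ of distinct couples. It is *admissible* if $\sigma_x$ preserves $P'$ for both $x\in P$. To *flip* an admissible cell is to compose both of these $\sigma_x$ with the transposition of $P'$.

Keeping the list of couples fixed, flips commute and preserve admissibility. The families of permutations obtained from a table by flips therefore form a Boolean *cube*, with one coordinate for each admissible cell. Its dimension is at most $n^2/4$. Its vertices need not be tables.

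**Lemma 4.2.** *Only $2^{O(n^2/\ell^3)}$ cubes arise in this way.*

*Proof.* A cube is determined by the couples, the entries $\sigma_x(y)$ with $(x,y)$ outside the admissible cells, and one bit for each admissible cell $(\{x,x'\},P')$. This bit says whether $\sigma_x$ and $\sigma_{x'}$ agree on $P'$. By (3), there are $O(n^2/\ell^4)$ entries outside admissible cells. Their positions and values take $O(n^2/\ell^3)$ bits.

It remains to encode the agreement bits. Call $t$ *bad* if $\sigma_t$ fails to preserve more than $n/L$ couples. By (3), at most $n/(2L^2)$ points are bad. So each couple $\{x,x'\}$ is swapped by at least $n/(2L^2)$ points that are not bad. By Lemma 3.2, there is a set $T$ of size at most $2n/L$ such that each couple has such a point $t$ with $t\in T$ and $v=\tau_x(t)\in T$.

Record $T$, the permutations $\sigma_t$ for $t\in T$, and the choice of $t,v$ for each couple. We have $\sigma_t\sigma_x=\sigma_{x'}\sigma_v$. Hence, on an admissible cell $(\{x,x'\},P')$ with $\sigma_t(P')=P'$, the maps $\sigma_x,\sigma_{x'}$ agree exactly when $\sigma_t,\sigma_v$ do. Record the remaining $O(n^2/L)$ agreement bits directly. ∎

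The next lemma is the satisfiability coding lemma of [13]. We include its short proof.

**Lemma 4.3.** *Let $\mathcal A\subseteq\{0,1\}^N$. Suppose that every vector outside $\mathcal A$ has at most $w$ coordinates whose values already exclude membership in $\mathcal A$. Then at most $2^{N-j/w}$ members of $\mathcal A$ have $j$ or more neighbours outside $\mathcal A$.*

*Proof.* Assign the coordinates in random order. If only one value allows completion to a member of $\mathcal A$, take it; otherwise toss a fair coin.

Let $a\in\mathcal A$, and suppose that changing coordinate $i$ takes $a$ out of $\mathcal A$. The excluding coordinates of this neighbour include $i$. With probability at least $1/w$, coordinate $i$ comes last among them, and then it is forced on the way to $a$. If $a$ has $j$ such neighbours, Jensen's inequality shows that $a$ is produced with probability at least $2^{j/w-N}$. These probabilities sum to at most 1. ∎

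*Proof of Proposition 4.1.* Take a product of $d$ cubes. Each vertex defines a map $r$, using (6) if $d=1$. Let $\mathcal A$ be the set of vertices that define solutions. One evaluation of $r$ reads at most two coordinates. A failure of the braid relation is witnessed by six evaluations, and a failure of injectivity by two. So Lemma 4.3 applies with $w=12$.

Call a cell of a solution *flippable* if it is admissible and flipping it gives a solution. Apply Lemma 4.3 with $j=n^2/\ell^2$, and sum over the cubes of Lemma 4.2. By this and (3), after discarding another negligible set, all but $O(n^2/\ell^2)$ cells of each table are flippable. Fix a remaining solution.

**Step 1: most couples are even.** All but $O(n/\ell^2)$ couples $P$ of the table $\sigma$ have two flippable cells $(P,P')$ and $(P,P'')$. A square $(x,y,u,v)$ survives the flip of $(P,P')$ unless $\{x,u\}$ meets both $P$ and $P'$. So every square survives at least one of the two flips.

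That flip changes the sign of $\sigma_z$ exactly for $z\in P$. Comparing signs in (Y1) before and after the flip shows that the square has an even number of sides in $P$. Thus $P$ is even.

**Step 2: the tables share most couples.** Suppose $d=2$ and $P$ is even. If $x\in P$ and $\tau_y(x)\notin P$, then $y\in P$ or $\sigma_x(y)\in P$. This allows at most six values of $y$, so $P$ is a trap of the table $\tau$. Hence $P$ either is a couple of $\tau$ or is disjoint from all couples of $\tau$. The latter happens for at most $n/\ell^4$ couples $P$.

For either $d$, it follows that all but $O(n/\ell^2)$ points lie in an even set $P$ with the following property: there is a $P'$ such that $(P,P')$ and $(P',P)$ are flippable cells of all $d$ tables.

**Step 3: such a set $P$ is a twin orbit.** Let $\theta$ be the transposition of $P$. Take a square $(t,y,u,v)$ with $t\in P'$ and $y\in P$. Admissibility gives $u\in P$ and $v\in P'$, and $\theta$ commutes with $\sigma_t$ and $\sigma_v$. Flip the cell $(P',P)$ of $\sigma$.

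- If $d=2$, the new solution has the square $(t,y,\theta u,v)$. So $\theta\sigma_t\sigma_y=\sigma_{\theta u}\theta\sigma_v$.
- If $d=1$, it has the square $(t,\theta y,u,v)$. So $\theta\sigma_t\sigma_{\theta y}=\sigma_u\theta\sigma_v$.

In both cases, comparison with $\sigma_t\sigma_y=\sigma_u\sigma_v$ gives
$$\sigma_{\theta z}=\theta\sigma_z\theta\qquad(z\in P).\tag{7}$$
If $d=2$, the same holds for $\tau$ by symmetry.

Consider the four squares $(x,y,u,v)$ with $x,y\in P$ if $d=2$, or with $x,u\in P$ if $d=1$. By (7), and by (6) when $d=1$, the map $\theta$ sends each of them to a different square. The other two sides are adjacent, so they cannot both be fixed by $\theta$. By evenness, both lie in $P$.

Thus four squares lie entirely in $P$, and they account for every square with two adjacent sides in $P$. By evenness, every side in $P$ is opposite to a side in $P$. So $P$ is invariant, and it is an orbit because some $\sigma_t$ swaps it.

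Now $\theta$ commutes with every $\sigma_z$ and $\tau_z$. By (7), the two points of $P$ have the same $\sigma$. They have the same $\tau$ by symmetry if $d=2$, and by Lemma 2.1 if $d=1$. ∎

## 5. The points outside twin orbits

Let $X$ be any solution, with twin orbits $P_1,\dots,P_p$. Put $A=\bigcup P_i$, $B=X\setminus A$ and $k=|B|$. Let $H$ be the group generated by the restrictions to $B$ of the maps $\sigma_a,\tau_a$ with $a\in A$.

For $a\in A$, taking $x=a$ in (Y1) and (Y3) gives
$$\sigma_a\sigma_y=\sigma_{\sigma_ay}\sigma_a,\qquad \sigma_a\tau_z=\tau_{\sigma_az}\sigma_a.$$
So $\sigma_a$ is an automorphism, and it commutes with $\sigma_{a'}$ and $\tau_{a'}$ for $a'\in A$. By symmetry the same holds for $\tau_a$. Hence $(B,H)$ is a frame, which we call the frame of $X$.

Let $H_0$ consist of the $h\in H$ such that $\sigma_{hb}=\sigma_b$ and $\tau_{hb}=\tau_b$ on $B$, for all $b\in B$. Let $\omega$ be the number of orbits of $X$ in $B$. Both are determined by the frame. Put
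$$\Lambda=k-\log|H|-\dim V,\qquad \Lambda'=k-\log|H_0|-\omega.$$
Functions constant on the orbits of $X$ in $B$ belong to $V$, so $\Lambda'\ge\Lambda$. Define the *loss* of the frame to be $\lambda=\Lambda$ if $d=1$, and $\lambda=\Lambda+\Lambda'$ if $d=2$.

**Lemma 5.1.** *The solution $X$ is determined by its frame, $d$ binary $p\times p$ matrices, and one colour for each $P_i$. The colours come from a set of size $2^{dk-\lambda}$ that depends only on the frame.*

*Proof.* The matrices describe the action of $A$ on $A$. For $a\in P_i$, let $h_i,h_i'$ be the restrictions of $\sigma_a,\tau_a$ to $B$. Let $\chi_i(b),\chi_i'(b)\in\mathbb F_2$ indicate whether $\sigma_b,\tau_b$ swap $P_i$. These functions are $H$-invariant, because the automorphisms generating $H$ preserve $P_i$. By (Y1) and (Y2) they lie in $V$.

If $d=1$, take $(h_i,\chi_i)\in H\times V$ as the colour.

Let $d=2$. By (Y1), $\sigma_b\sigma_a=\sigma_a\sigma_{\tau_ab}$, so $\sigma_b=\sigma_{h_ih_i'b}$. Together with the symmetric identity, this gives $h_ih_i'\in H_0$. The derivation of (2) therefore applies, and shows that $\chi_i+\chi_i'$ agrees on the second and third sides of every square of $B$. Being in $V$, it also agrees on the other two sides and is $H$-invariant. So it is constant on orbits of $X$. Take the colour to be
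$$(h_i,\ \chi_i,\ h_ih_i',\ \chi_i+\chi_i')\in H\times V\times H_0\times\mathbb F_2^{\omega}.\qquad∎$$

We next show that frames of small loss are nearly standard. Let $\mathcal O$ be the set of $H$-orbits in $B$. Then $\Lambda=\Lambda_1+\Lambda_2+\Lambda_3$, where
$$\Lambda_1=\sum_{O\in\mathcal O}(|O|-1-\log|O|),\qquad \Lambda_2=\log\frac{\prod_O|O|}{|H|},\qquad \Lambda_3=|\mathcal O|-\dim V.$$
Since $H$ is abelian, it induces a regular group on each of its orbits. So $\Lambda_2$ is the logarithm of a positive integer. Also $\Lambda_3$ is a nonnegative integer.

The number $s-1-\log s$ is zero for $s=1,2$, equals $\log(4/3)$ for $s=3$, and is at least 1 for $s\ge4$. It is at least $s/8$ for all $s\ge3$. In particular,
$$\Lambda=0\quad\text{or}\quad\Lambda\ge\log(4/3).\tag{8}$$

For subsets of $B$, evenness now refers to the squares of $B$. Call $O\in\mathcal O$ *free* if the pointwise stabilizer in $H$ of any set of at most two points of $B\setminus O$ is transitive on $O$. Call $x\in B$ *plain* if $\{x\}$ and $\{U(x)\}$ are both even $H$-orbits.

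**Lemma 5.2.**

1. *If $O\in\mathcal O$ is even and free, and $|O|\ge2$, then $O$ is an orbit of $X$. All its points have the same $\sigma$ and the same $\tau$ on $X\setminus O$. Moreover $|O|\ne2$.*
2. *Every plain point is a fixed point of $X$ or lies in a twisted pair of $X$.*
3. *At most $20\Lambda$ points of $B$ are not plain.*

*Proof.* (1) Take a square of $B$ with exactly two sides in $O$. Some element of $H$ moves these sides and fixes the other two. So the other two are not adjacent, and the sides in $O$ are opposite. By evenness, $O$ is invariant under all $\sigma_b,\tau_b$ with $b\in B$. Being an $H$-orbit, it is an orbit of $X$.

Let $x\in O$ and $y\in B\setminus O$. If $h\in H$ fixes $y$ and $\sigma_x(y)$, then $\sigma_{hx}(y)=\sigma_x(y)$. By freeness, all $\sigma_x$ with $x\in O$ agree on $B\setminus O$. They agree on $A$ because the $\chi_i$ are $H$-invariant. The same holds for $\tau$.

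If $|O|=2$, these maps also agree on $O$, since their restrictions are conjugate in $\operatorname{Sym}(O)$. Then $O$ would be a twin orbit, contrary to $O\subseteq B$.

(2) Let $x$ be plain and $y=U(x)$. By evenness, the square beginning $(x,y,x)$ is $(x,y,x,y)$. If $y=x$, this is the only square with two adjacent sides equal to $x$. Evenness then shows that $x$ is fixed.

Suppose $y\ne x$. Every square containing both $x$ and $y$ contains each twice. Using uniqueness of squares, we deduce the following in turn.

- The square with first side $x$ and third side $y$ is $(x,x,y,y)$.
- The square beginning $(y,x)$ is $(y,x,y,x)$.
- The square with first side $y$ and third side $x$ is $(y,y,x,x)$.

These four squares account for all squares with two adjacent sides in $\{x,y\}$. In any other square of $B$, evenness forces a side $x$ or $y$ to equal its opposite side. Since $H$ fixes $x$ and $y$, they form a twisted pair.

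(3) At most $8\Lambda_1$ points lie in $H$-orbits of size at least 3.

Each square gives a linear equation on $\mathbb F_2^{\mathcal O}$ involving at most four variables, and these equations have rank $\Lambda_3$. Every orbit that is not even occurs in some equation of a basis chosen among them. So at most $4\Lambda_3$ orbits are not even.

Suppose $s$ orbits of size two are not free. For each of them, the action of an element of $H$ on it is determined by its action on at most two other orbits. These dependencies give a digraph of out-degree at most two on the $s$ orbits. Its underlying graph is 5-colourable, so it has an independent set of size at least $s/5$. The group $H$ acts faithfully on the union of all orbits outside this set. Hence $s\le5\Lambda_2$.

By (1), no $H$-orbit of size two is both even and free. So at most $8\Lambda_1+10\Lambda_2+8\Lambda_3\le10\Lambda$ points lie outside even singleton $H$-orbits. Since $U$ is a bijection, (3) follows. ∎

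## 6. Proofs of Theorems A and B

Fix one of the four classes and put $k_0=n/\ell^{3/2}$. By (1), a negligible set has at most $M(n)2^{-\Omega(n^2/\ell^8)}$ members. By Proposition 4.1, we may ignore solutions with $k>k_0$. Since $p(n-p)=(n^2-k^2)/4$, we may also ignore the standard data and the terms $w_k$ with $k>k_0$. All estimates below are uniform in $k\le k_0$. In this range $p=n/2-o(n)$ and $k\ell=o(n)$.

### Standard solutions

For given $k$ there are $p!\,k!\,w_k$ choices of standard data. The group $S_p\times S_k$ acts on them, and data in one orbit give isomorphic solutions.

An element moving $s$ indices moves at least $s(p-1)$ off-diagonal positions of $\alpha$. So it fixes at most a proportion $2^{-s(p-1)/2}$ of the data. Also
$$\sum_{s\ge2}n^s2^{-s(p-1)/2}\le2^{-n/2+o(n)}.\tag{9}$$
By Burnside's lemma, there are at most $(1+2^{-n/2+o(n)})w_k$ orbits.

Call the data *reduced* if $\alpha$ has no zero column and no two equal rows. All but a proportion $2^{-n/2+o(n)}$ of the data are reduced. For reduced data, the twin orbits are exactly the $P_i$. So reduced data give isomorphic solutions only if they have the same $k$ and lie in one orbit. They therefore give at least $(1-2^{-n/2+o(n)})w_k$ isomorphism classes.

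The number of standard isomorphism classes is thus $M(n)$, up to a relative error of at most $2^{-n/2+o(n)}$. Almost all of them come from reduced data.

### Other solutions

**Proposition 6.1.** *For fixed $\mu\ge0$, at most $M(n)2^{-\mu n/2+o(n)}$ isomorphism classes in the given class have loss at least $\mu$.*

*Proof.* Fix $k\le k_0$, and consider frames on $[k]$ that arise from solutions. Suppose such a frame has $j$ non-plain points. By Lemma 5.2(2), it is determined by

- the set of plain points and the restriction of $U$ to it;
- the values $\sigma_x(y),\tau_x(y)$ for non-plain $y$;
- at most $j$ generators of $H$, since $|H|\le2^j$.

This takes $O((j+1)k\ell)$ bits. By Lemma 5.2(3), for each integer $i\ge0$ there are at most $2^{(\mu+i+1)o(n)}$ such frames with loss in $[\mu+i,\mu+i+1)$. Here $o(n)$ does not depend on $i$.

Fix such a frame. The matrices in Lemma 5.1 have at most $2^{dp^2-cp}$ possible values, because square-freeness forces $\alpha_{ii}=0$ and the biquandle condition forces $\alpha_{ii}=\beta_{ii}$. The group $S_p$ acts on the matrices and colourings, and estimate (9) applies again. So the frame accounts for at most
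$$\frac{2}{p!}\,2^{dp^2-cp}\,2^{(dk-\mu-i)p}\le 2\,k!\,w_k\,2^{-(\mu+i)p}$$
isomorphism classes. Since $k!=2^{o(n)}$, summing over $i$ and $k$ completes the proof. ∎

*Proof of Theorem B.* If $\Lambda>0$, then (8) shows that the loss is at least $d\log(4/3)$.

If $\Lambda=0$, then $B$ consists of fixed points and twisted pairs, by Lemma 5.2. For $d=1$ the solution is then standard; note that a square-free solution has no twisted pair. For $d=2$ it is standard unless it has a twisted pair. In that case $\Lambda'=k-\omega\ge1>2\log(4/3)$.

So every non-standard solution has loss at least $d\log(4/3)$. Apply Proposition 6.1 and the count of standard solutions, noting that $2^{-1/2}<3/4$. ∎

*Proof of Theorem A.* The first assertion follows from Theorem B and Lemma 2.3.

Consider reduced standard data. If $\pi=1$, then $\operatorname{Ret}X$ consists of $p+k>1$ fixed points, so the level is 2. If $\pi\ne1$, then a twisted pair survives in $\operatorname{Ret}X$. Its points act nontrivially there, while the image of $P_1$ acts trivially. So $\operatorname{Ret}^2X$ is not a point, and the level is 3.

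It remains to show that $\pi\ne1$ almost always in the involutive class. By (9), the data with $\pi=1$ contribute at most $(1+o(1))\sum_kw_k/I(k)$ isomorphism classes. For fixed $k$, as $n\to\infty$ with $n\equiv k \pmod 2$,
$$\frac{w_{k+2}}{w_k}\ge\frac{p\,2^{-(k+1)}}{(k+1)(k+2)}\longrightarrow\infty.$$
So bounded values of $k$ contribute $o(M(n))$. Since $I(k)\to\infty$, we get $\sum_kw_k/I(k)=o(M(n))$. ∎

## 7. Proof of Theorem C

By Theorem B and Proposition 6.1, the upper bounds follow once we show that a non-multipermutation solution has loss at least 1 when $d=1$, and at least $\log(16/3)$ when $d=2$.

**Involutive solutions.** Suppose $\Lambda<1$. Then $\Lambda_2=\Lambda_3=0$, so all $H$-orbits are free and even, and they have size at most 3. By Lemma 5.2(1), their sizes are 1 or 3. The map $U$ commutes with $H$, so all $H$-fixed points are plain.

Identify an $H$-orbit of size 3 with $\mathbb Z/3$, so that $H$ acts by translations. On this orbit $\sigma_x(y)=\sigma_0(y-x)+x$. If $\sigma_0$ were a reflection there, then $\sigma_x(y)=2x+a-y$ for some $a$. By (6) this would give $\tau_y(x)=y$, and $\tau_y$ would not be injective. So $\sigma_0$ is a translation, and the three maps $\sigma_x$ agree on the orbit.

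By Lemmas 5.2(1) and 2.1, the orbit lies in one $\approx$-class. Lemma 2.3 now shows that $X$ is multipermutation.

**General solutions.** For an orbit $O$ of $X$ in $B$, let $t_O$ be the size of its image in $\operatorname{Ret}X$. Each $H_0$-orbit lies in one orbit of $X$. It also lies in one $\approx$-class, by the definition of $H_0$ and the $H$-invariance of the $\chi_i,\chi_i'$. An abelian group with $t$ orbits on $k$ points has order at most $2^{k-t}$. Therefore
$$\Lambda'\ge\sum_O(t_O-1).$$

If $\Lambda'<2$, then $\operatorname{Ret}X$ has at most one nontrivial orbit, and that orbit has two points. Injectivity of $U$ forces these two points to have the same $\sigma$, and by symmetry they have the same $\tau$. So all points of $\operatorname{Ret}^2X$ are fixed, and $X$ is multipermutation.

If $\Lambda=0$, then $X$ is multipermutation by Lemmas 5.2 and 2.3. By (8), a non-multipermutation solution thus has loss at least $2+\log(4/3)=\log(16/3)$.

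**Lower bounds.** We apply Lemma 2.2 to frames in which no two points are $\approx$-equivalent. Such a subsolution embeds in every iterated retraction, so the resulting solutions are not multipermutation.

For $d=1$, take the involutive solution on four points [6, 16] with
$$\sigma_1=(12),\quad\sigma_2=(1324),\quad\sigma_3=(34),\quad\sigma_4=(1423),$$
and let $H=\langle(13)(24)\rangle$. The $\sigma_i$ generate a dihedral group of order 8. Reading (Y1) modulo its cyclic subgroup of order 4 shows that $\{1,3\}$ is even. So $|V|=4$, and there are $8=\frac12\cdot2^4$ choices of $(h_i,\chi_i)$ for each $i$.

For $d=2$, take $B=\mathbb Z/3$ with $r(x,y)=(2x-y,x)$, and let $H$ be the group of translations. With $\chi_i,\chi_i'$ constant, there are $12=\frac3{16}\cdot4^3$ choices for each $i$.

To adjust the parity of $n$, we may add to $B$ one fixed point that acts trivially on $B$. This multiplies the number of choices by $2^d$. So in all cases $k\le5$, and there are $\rho\,2^{dk}$ choices for each $i$, where $\rho=1/2$ for $d=1$ and $\rho=3/16$ for $d=2$.

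Almost all matrices $\alpha$ have no zero column. For these, the $P_i$ are exactly the twin orbits, so each isomorphism class arises at most $p!\,k!$ times. By (1), we obtain at least
$$(1-o(1))\,\frac{2^{dp(n-p)}\rho^p}{p!\,k!}=M(n)\,\rho^{\,n/2+o(n)}$$
non-multipermutation isomorphism classes. This matches the upper bounds. ∎
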